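# A short proof of Nagy's theorem on Haar null sets without $\mathbf\Pi^0_\xi$ hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy proved that for each $2\le\xi<\omega_1$ some Haar null subset of $\mathbb Z^\omega$ is a difference of two $\mathbf\Pi^0_\xi$ sets but lies in no Haar null $\mathbf\Pi^0_\xi$ set. We give a short self-contained proof that uses no uniformization theorem and no coding of witness measures. It shows more: every $\mathbf\Pi^0_\xi$ superset of our example contains a whole orthant. We also show that a $\mathbf\Sigma^0_\xi$ example exists exactly when $\xi$ is a limit ordinal.

## 1. Introduction

Let $X=\mathbb Z^\omega$. A Borel set $A\subseteq X$ is *Haar null* (Christensen [1]) if some Borel probability measure $\mu$, called a *witness*, vanishes on all translates of $A$. Subsets of such sets are also called Haar null.

**Known results.** Answering a question of Mycielski, Elekes and Vidnyánszky [3] showed that, for each $1\le\xi<\omega_1$, every non-locally-compact abelian Polish group has a Borel Haar null set with no Haar null $\mathbf\Pi^0_\xi$ superset. They asked for the least complexity of such a set. Nagy [6, Theorem 5.1] showed that in $\mathbb Z^\omega$, for $\xi\ge2$, a difference of two $\mathbf\Pi^0_\xi$ sets suffices.

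Nagy's proof is the only one I know of. It has three main components:

1. a theorem reducing arbitrary witnesses to a family of product measures;
2. Holický's uniformization theorem with bounds on Borel classes [4], used to select one point for each such measure and each code of a Borel set;
3. an arithmetic coding that translates the selected points apart.

**What is new.** Define the sign map $\sigma:X\to2^\omega$ by $\sigma(x)(n)=1$ if and only if $x(n)\ge0$. Its fibres are the *orthants*.

**Theorem 1.** *For every $2\le\xi<\omega_1$ there is a Haar null set $E\subseteq\mathbb Z^\omega$, a difference of two $\mathbf\Pi^0_\xi$ sets, such that every $\mathbf\Pi^0_\xi$ set containing $E$ contains an orthant. In particular, $E$ is contained in no Haar null $\mathbf\Pi^0_\xi$ set.*

The proof uses none of the three components above. We partition $X$ into Cantor cubes, linearly order one diagonal $\mathbf\Sigma^0_\xi$ set, and keep those of its points whose predecessors form a null set in their own cube. Keeping this whole initial segment, rather than selecting a point, makes uniformization unnecessary. An orthant defeats all witnesses at once, so witnesses need not be classified or coded.

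Apart from basic measure theory and the elementary closure properties of the Borel classes, we quote only the existence of universal sets [5, 22.3]: there is a $\mathbf\Sigma^0_\xi$ set $U\subseteq2^\omega\times X$ whose sections $U_c$ run through all $\mathbf\Sigma^0_\xi$ subsets of $X$.

The proof occupies Sections 2 and 3. Section 4 is a supplement that answers Nagy's question [6, Question 6.1] about $\mathbf\Sigma^0_\xi$ examples.

**Borrowed ideas.** Diagonalizing against a universal set in this problem is due to [3]. Disjoint families of sets that contain translates of all compact sets go back to Dougherty [2] and Solecki [7]. Comparing a box with a slightly larger one is a device used in [8] and [6].

## 2. Notation and two classical facts

A *box* is a product $I=\prod_n I_n$ of nonempty finite intervals of integers. Let $\lambda_I$ be the product of the uniform probability measures on the $I_n$. A *cube* is a box of the form $2z+\{0,1\}^\omega$ with $z\in X$. The cubes partition $X$, and every orthant is a union of cubes. The cube containing $x$ is
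$$Q(x)=2\lfloor x/2\rfloor+\{0,1\}^\omega,$$
where the floor is taken coordinatewise.

Let $\mathbf\Sigma^0_0=\mathbf\Pi^0_0$ denote the clopen sets. Our spaces are zero-dimensional, so for $\eta\ge1$ every $\mathbf\Sigma^0_\eta$ set can be written as
$$A=\bigcup_nA_n,\qquad A_0\subseteq A_1\subseteq\cdots,\qquad A_n\in\mathbf\Pi^0_{\eta_n},\quad \eta_n<\eta.\tag{$*$}$$

The next two facts are textbook material (cf. [5, §22]). We include their proofs. The first comes from the Lusin–Kuratowski representation of Borel sets as injective images of closed sets.

**Fact A.** *Let $\xi\ge1$ and $B\in\mathbf\Sigma^0_\xi(X)$. There is a strict linear order $\prec$ on $B$, which is a $\mathbf\Sigma^0_\xi$ subset of $X^2$, such that $B\cap C$ has a least element for every closed set $C$ that meets $B$.*

*Proof.* Call $A\subseteq X$ *good* if there is a continuous bijection $g$ from a closed set $F\subseteq\omega^\omega$ onto $A$ that maps relatively open sets to $\mathbf\Sigma^0_\xi$ subsets of $X$. Clopen sets are good, since $X\cong\omega^\omega$. Suppose that the sets $A_n$ are good via $g_n:F_n\to A_n$.

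- If the $A_n$ are pairwise disjoint, their union is good via $n^\frown u\mapsto g_n(u)$.
- If $A=\bigcap_nA_n$ is $\mathbf\Sigma^0_\xi$, then it is good. Indeed, use $(u_n)\mapsto g_0(u_0)$ on the set $\{(u_n)\in\prod_n F_n: g_0(u_0)=g_1(u_1)=\cdots\}$, which is closed in $(\omega^\omega)^\omega\cong\omega^\omega$. Basic open sets have images $A\cap\bigcap_{n<N}g_n(V_n)$ with $V_n$ open in $F_n$.

Let $1\le\eta\le\xi$, and assume inductively that the $\mathbf\Sigma^0_\beta$ and $\mathbf\Pi^0_\beta$ sets are good for all $\beta<\eta$. A set $A$ as in $(*)$ is the disjoint union of the good sets $A_0$ and $A_{n+1}\setminus A_n$, so it is good. If $\eta<\xi$, then $X\setminus A=\bigcap_n(X\setminus A_n)$ is good as well. Hence $B$ is good, say via $g:F\to B$.

Transfer the lexicographic order from $F$ to $B$ by $g$. The resulting relation is the union of the $\mathbf\Sigma^0_\xi$ sets $g(F\cap[s])\times g(F\cap[t])$ over finite sequences $s<_{\rm lex}t$ of equal length, where $[s]$ is the cylinder of $s$. If a closed set $C$ meets $B$, the nonempty closed set $g^{-1}(C)$ has a lexicographically least element. ∎

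**Fact B.** *If $I$ is a box, $R\in\mathbf\Sigma^0_\eta(X\times I)$ and $r\in\mathbb R$, then $\{x:\lambda_I(R_x)>r\}$ is $\mathbf\Sigma^0_\eta$.*

*Proof.* For $\eta=0$, the map $x\mapsto R_x$ is locally constant because $I$ is compact. For $\eta\ge1$, write $R=\bigcup_n R_n$ as in $(*)$. Then $\lambda_I(R_x)>r$ if and only if $\lambda_I(I\setminus(R_n)_x)\le1-q$ for some $n$ and some rational $q>r$. By induction, each of these conditions is $\mathbf\Pi^0_{\eta_n}$. ∎

## 3. Proof of Theorem 1

**Lemma 1.** *If $E$ is Borel and $\lambda_Q(E)=0$ for every cube $Q$, then $E$ is Haar null.*

*Proof.* The measures $\lambda_I$ with $|I_n|=2^n$ for all $n$ are the translates of a single measure. So it suffices to show that $\lambda_I(E)=0$ for each such box $I$.

Let $J$ be the union of the cubes that meet $I$. It is a box with $|J_n|\le2^n+2$. A $\lambda_J$-random point is obtained by choosing a random cube $Q\subseteq J$ and then a $\lambda_Q$-random point. Hence $\lambda_J(E)=0$ by Fubini's theorem. Since
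$$\lambda_J(I)\ge\prod_n\frac{2^n}{2^n+2}>0$$
and $\lambda_I$ is $\lambda_J$ conditioned on $I$, we get $\lambda_I(E)=0$. ∎

**Lemma 2.** *Let $\xi\ge1$. Every $B\in\mathbf\Sigma^0_\xi(X)$ has a subset $E$ such that*

1. *$E$ is a difference of two $\mathbf\Pi^0_\xi$ sets;*
2. *$E$ meets every cube that $B$ meets;*
3. *$\lambda_Q(E)=0$ for every cube $Q$.*

*Proof.* Take $\prec$ from Fact A and put
$$E=\bigl\{x\in B:\ \lambda_{Q(x)}(\{y: y\prec x\})=0\bigr\}.$$

(1) Apply Fact B to the $\mathbf\Sigma^0_\xi$ set $\{(x,k)\in X\times\{0,1\}^\omega: 2\lfloor x/2\rfloor+k\prec x\}$. It shows that the measure condition defines a $\mathbf\Pi^0_\xi$ set $P\subseteq X$. Thus $E=P\setminus(X\setminus B)$ has the required form.

(2) If $B$ meets a cube $Q$, the least element of $B\cap Q$ belongs to $E$.

(3) All vertical sections of the Borel set $\{(x,y)\in(E\cap Q)^2:y\prec x\}$ are $\lambda_Q$-null. By Fubini's theorem, this set is $\lambda_Q\times\lambda_Q$-null. So are its mirror image and, as $\lambda_Q$ has no atoms, the diagonal. These three sets cover $(E\cap Q)^2$, so $\lambda_Q(E)^2=0$. ∎

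*Proof of Theorem 1.* Let $U\subseteq2^\omega\times X$ be a universal $\mathbf\Sigma^0_\xi$ set. Since $\sigma$ is continuous,
$$B=\{x\in X:(\sigma(x),x)\in U\}$$
is $\mathbf\Sigma^0_\xi$. Let $E\subseteq B$ be given by Lemma 2. It is a difference of two $\mathbf\Pi^0_\xi$ sets, and it is Haar null by Lemma 1.

Let $H\supseteq E$ be $\mathbf\Pi^0_\xi$. Choose $c$ with $U_c=X\setminus H$, and let $O$ be the orthant $\sigma^{-1}(c)$. Then
$$B\cap O=O\setminus H.$$
Since $E\subseteq B\cap H$, the set $E$ misses $O$. But $O$ is a union of cubes, so $B$ also misses $O$, by Lemma 2(2). Therefore $O\subseteq H$.

Finally, every Borel probability measure on $X$ gives positive measure to some compact set, hence to some box. An orthant contains a translate of every box. So $H$ is not Haar null. ∎

## 4. Supplement: when is there a $\mathbf\Sigma^0_\xi$ example?

Nothing in this section is needed for Theorem 1.

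**Theorem 2.** *Let $2\le\xi<\omega_1$. There is a Haar null $\mathbf\Sigma^0_\xi$ subset of $\mathbb Z^\omega$ with no Haar null $\mathbf\Pi^0_\xi$ superset if and only if $\xi$ is a limit ordinal.*

In particular, every Haar null $F_\sigma$ subset of $\mathbb Z^\omega$ lies in a Haar null $G_\delta$ set. This answers [3, Question 5.1] for this group.

*Proof. Limit case.* Write the set $B$ from the proof of Theorem 1 as $\bigcup_nB_n$, with $B_n\in\mathbf\Sigma^0_{\eta_n}$ and $1\le\eta_n<\xi$. Apply Lemma 2 to each $B_n$ at level $\eta_n$, obtaining $E_n$. Then $E=\bigcup_nE_n$ is a $\mathbf\Sigma^0_\xi$ subset of $B$ with properties (2) and (3). The rest of the proof of Theorem 1 applies unchanged.

*Successor case.* Let $\xi=\eta+1$, and let $A\in\mathbf\Sigma^0_\xi$ have a witness $\mu$. By conditioning, we may assume that $\mu$ is concentrated on a box $K=\prod_n[-M_n,M_n]$ with $M_n\ge1$. Put $a_n=2^nM_n$ and partition $X$ into the *tiles*
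$$\prod_n\,[\,a_nz(n),\ a_nz(n)+a_n-1\,],\qquad z\in X.$$
Let $T(x)$ be the tile containing $x$.

First, $\lambda_T(A)=0$ for every tile $T$, by the computation behind [6, Theorem 3.1]. Indeed, the box $J=T+K$ satisfies $\lambda_J(T)=\prod_n 2^n/(2^n+2)>0$. For $y\in K$ we have $T-y\subseteq J$, so $\lambda_J(A-y)\ge\lambda_J(T)\lambda_T(A)$. Hence
$$\lambda_J(T)\lambda_T(A)\le\int\lambda_J(A-y)\,d\mu(y)=\int\mu(A-x)\,d\lambda_J(x)=0.$$

Now write $A=\bigcup_nA_n$ with $A_n\in\mathbf\Pi^0_\eta$. By $(*)$, each $A_n$ is a decreasing intersection $\bigcap_mA_{n,m}$ of $\mathbf\Delta^0_\eta$ sets. Define
$$V_{n,j}=\bigcup_m\bigl\{x\in A_{n,m}:\lambda_{T(x)}(A_{n,m})<2^{-n-j}\bigr\}.$$
The lowest corner of $T(x)$ depends continuously on $x$. So Fact B, applied to the complements of the $A_{n,m}$ as in Lemma 2(1), shows that $V_{n,j}$ is $\mathbf\Sigma^0_\eta$.

On each tile $T$, the set $V_{n,j}$ agrees with $A_{n,m}$ for the least $m$ such that $\lambda_T(A_{n,m})<2^{-n-j}$. Such an $m$ exists because $\lambda_T(A_n)=0$. Thus $A_n\subseteq V_{n,j}$ and $\lambda_T(V_{n,j})<2^{-n-j}$.

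Consequently $H=\bigcap_j\bigcup_nV_{n,j}$ is a $\mathbf\Pi^0_\xi$ superset of $A$ that is null in every tile. The proof of Lemma 1, with tiles in place of cubes, $|I_n|=2^na_n$ and $|J_n|\le(2^n+2)a_n$, shows that $H$ is Haar null. ∎

## References

[1] J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.

[2] R. Dougherty, *Examples of non-shy sets*, Fund. Math. 144 (1994), 73–88.

[3] M. Elekes and Z. Vidnyánszky, *Haar null sets without $G_\delta$ hulls*, Israel J. Math. 209 (2015), 199–214; arXiv:1312.7667.

[4] P. Holický, *Borel classes of uniformizations of sets with large sections*, Fund. Math. 207 (2010), 145–160.

[5] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

[6] D. Nagy, *Low-complexity Haar null sets without $G_\delta$ hulls in $\mathbb Z^\omega$*, arXiv:1610.06741.

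[7] S. Solecki, *On Haar null sets*, Fund. Math. 149 (1996), 205–210.

[8] S. Solecki, *Haar null and non-dominating sets*, Fund. Math. 170 (2001), 197–217.
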